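\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the four-dimensional\\ Elekes-Szab\'o theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be an irreducible complex polynomial in four variables. Raz, Sharir, and De Zeeuw proved that $F$ has $O(n^{8/3})$ zeros on a product of four sets of size $n$, except when the equation $F=0$ is locally additive. We give a short proof of their theorem, for sets of arbitrary sizes and with explicit constants that are polynomial in the degree. It uses B\'ezout's inequality, linear algebra, and calculus, and needs neither an incidence theorem nor a partition of space. A $3\times3$ determinant decides between the two alternatives, and the bound comes from double counting inner products of unit vectors.
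\end{abstract}

\section{Introduction}

The work of Elekes and R\'onyai \cite{ER00} and of Elekes and Szab\'o \cite{ES12} showed that a polynomial can have very many zeros on a Cartesian product only if it conceals a group law. For three variables and sets of size $n$, Raz, Sharir, and De Zeeuw \cite{RSZ16} bounded the number of zeros by $O(n^{11/6})$ in the absence of such a law, and Solymosi and Zahl \cite{SZa} lowered the exponent to $12/7$ for real sets.

In four variables, graphs of real polynomials were treated by Schwartz, Solymosi, and De Zeeuw \cite{SSZ13}, and the general case by Raz, Sharir, and De Zeeuw \cite{RSZ18}. The dichotomy has since been extended to any number of variables by model-theoretic methods \cite{BB21,CPS24}. Our purpose is to give a simple, self-contained proof of the main theorem of \cite{RSZ18}. We write $Z(F)$ for the zero set of $F$, and use subscripts for partial derivatives.

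\begin{theorem}\label{thm:main}
Every irreducible polynomial $F\in\C[x,y,s,t]$ of degree $\delta$ that depends on all four variables has one of the following properties.\\
(i) All finite sets $A,B,C,D\subset\C$ satisfy
\[
|Z(F)\cap(A\times B\times C\times D)|\le 4\delta^2\big(|A||B||C||D|\big)^{2/3}+9\delta^3L,
\]
where $L:=\max\{|A||B|,\,|A||C|,\,|A||D|,\,|B||C|,\,|B||D|,\,|C||D|\}$.\\
(ii) Outside a two-dimensional subvariety $Z_0\subset Z(F)$, each point of $Z(F)$ has an open neighborhood $D_1\times D_2\times D_3\times D_4\subset\C^4$ on which
\[
F(x,y,s,t)=0\quad\Longleftrightarrow\quad\varphi_1(x)+\varphi_2(y)+\varphi_3(s)+\varphi_4(t)=0,
\]
for some injective analytic functions $\varphi_i:D_i\to\C$ with analytic inverses.
\end{theorem}

This is \cite[Theorem 1.1]{RSZ18}, with its polynomial dependence on $\delta$ made explicit. For four sets of size $n$, the bound reads $4\delta^2n^{8/3}+9\delta^3n^2$. Applications to expanding polynomials, coplanar quadruples, and four-point circles can be found in \cite{RSZ18}.

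\paragraph{Discussion.}
As in \cite{RSZ18}, we regard a zero $(a,b,c,d)$ of $F$ as an incidence between the point $(a,b)$ and the curve $F(x,y,c,d)=0$. From there, the original proof has two substantial parts, and we replace both.

The first part controls the components shared by many curves, through a study of auxiliary varieties in $\C^6$, their components, and their projections. We never consider shared components. Instead we discard the individual incidences at which one explicit polynomial vanishes. What we need to know about the others follows by counting transversal intersections of plane curves (Lemma~\ref{lem:curves}).

The second part is imported. It is the complex incidence theorem of Solymosi and De Zeeuw \cite{SZ15}, in a version for overlapping curves from \cite{RSZ16}, and it rests on polynomial partitioning and on the Barone-Basu bound for connected components of real varieties. Where that argument asks whether two points lie in the same cell, we attach unit vectors to the points and take their squared inner product (Lemma~\ref{lem:kernel}). The fact that a curve meets few cells becomes the fact that its vectors span a space of small dimension, which is a count of monomials.

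\paragraph{Sources.}
The polynomial $G$ of Section~\ref{sec:curves} comes from \cite{RSZ18}, and the integration in Section~\ref{sec:key} is a condensed form of the last step of the proof there. Counting pairs of nearby points on each curve is the scheme of \cite{SZ15}. The determinant $J$ below is known in harmonic analysis as the rotational curvature of Phong and Stein \cite{PS86}; see \cite{Ph26} for related Fourier-analytic work on expanding functions, and \cite{KW25,Ma26} for tests of property $(ii)$. Lemma~\ref{lem:iso} is a case of the theorem on radial isotropic position due to Barthe \cite{Ba98} and Forster \cite{Fo02}, and we include its standard variational proof. The inequality between trace and rank in Lemma~\ref{lem:kernel} is Welch's bound \cite{We74}. Rescaling followed by such an inequality was used for Sylvester-Gallai problems by Barak, Dvir, Wigderson, and Yehudayoff \cite{BDWY13}.

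To our knowledge, the use of these tools as a substitute for cells in a bound of Szemer\'edi-Trotter type is new. Lewko \cite{Le26} and Miao and Xie \cite{MX26} recently proved the Szemer\'edi-Trotter theorem for lines without partitioning, over arbitrary fields, by the different route of an auxiliary polynomial that vanishes on lifted lines. See \cite{Yu26} for an exposition, and \cite{MW26,QH26} for subsequent work on curves.

\medskip
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} assuming Proposition~\ref{prop:key}, a local computation that is carried out in Section~\ref{sec:key}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Setup}

We use two standard forms of B\'ezout's inequality (see \cite[Section I.7]{Ha77}).
\begin{itemize}
\item[(B1)] If a polynomial $H$ does not vanish identically on an irreducible affine variety $V$ of dimension $k\ge1$, then the irreducible components of $V\cap Z(H)$, if any, have dimension $k-1$, and their degrees sum to at most $\deg V\cdot\deg H$.
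\item[(B2)] Two bivariate polynomials of degree at most $\delta$ have at most $\delta^2$ common zeros at which their Jacobian determinant is nonzero.
\end{itemize}
Common factors are allowed in (B2): the Jacobian vanishes wherever a common factor does, so such factors can be divided out.

Define
\[
J:=\det\begin{pmatrix}0&F_s&F_t\\ F_x&F_{xs}&F_{xt}\\ F_y&F_{ys}&F_{yt}\end{pmatrix}
=F_x(F_tF_{ys}-F_sF_{yt})-F_y(F_tF_{xs}-F_sF_{xt}).
\]
This polynomial depends on the order in which the variables are listed.

\begin{proposition}\label{prop:key}
If $J$ vanishes identically on $Z(F)$ for every ordering of the variables, then $F$ has property $(ii)$.
\end{proposition}

Property $(i)$ is symmetric in the variables. We may therefore assume that $J$ does not vanish identically on $Z(F)$, and prove $(i)$ for nonempty $A,B,C,D$. The polynomials $F_x,F_y$ are nonzero and have degree less than $\delta$, so they are not multiples of $F$. As $F$ is irreducible, the product
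\[
H:=F_xF_yJ,
\]
which has degree at most $5\delta$, does not vanish identically on $Z(F)$. Its zeros are handled by a familiar bound of Schwartz-Zippel type.

\begin{lemma}\label{lem:SZ}
An irreducible variety $V\subset\C^4$ of dimension $k$ contains at most $n_1\cdots n_k\deg V$ points of a product of four sets whose sizes, in some order, are $n_1\ge n_2\ge n_3\ge n_4\ge1$.
\end{lemma}
\begin{proof}
If $k=0$, then $V$ is a point. Otherwise some coordinate is nonconstant on $V$; let $n_i$ be the size of the corresponding set. By (B1), fixing this coordinate at any of its $n_i$ values cuts $V$ in irreducible varieties of dimension $k-1$ and total degree at most $\deg V$. Apply induction to these, with that set replaced by a singleton, and sum. The result is at most $\deg V$ times a product of $k$ sizes with distinct indices.
\end{proof}

By (B1) and Lemma~\ref{lem:SZ}, at most $5\delta^2L$ points of $A\times B\times C\times D$ lie in $Z(F)\cap Z(H)$. Put $P:=A\times B$ and $Q:=C\times D$, and set
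\[
P_q:=\{p\in P\mid F(p,q)=0,\ H(p,q)\ne0\}\quad(q\in Q),\qquad N:=\sum_{q\in Q}|P_q|.
\]
Since $|Q|\le L$, it remains to show that
\begin{equation}\label{eq:goal}
N\le\max\big\{4\delta^2|P|^{2/3}|Q|^{2/3},\ 4\delta^3|Q|\big\}.
\end{equation}

\subsection{Curves}\label{sec:curves}

For $p,p',q\in\C^2$, let
\[
G(p,p',q):=F_t(p,q)F_s(p',q)-F_s(p,q)F_t(p',q).
\]

\begin{lemma}\label{lem:curves}
(a) For each $q\in Q$ we have $|P_q|\le\delta\min\{|A|,|B|\}$.\\
(b) Given $p,p'\in P$, at most $\delta^2$ points $q\in Q$ satisfy $p,p'\in P_q$ and $G(p,p',q)\ne0$.\\
(c) Given $q\in Q$ and $p\in P_q$, at most $\delta^2$ points $p'\in P_q$ satisfy $G(p,p',q)=0$.
\end{lemma}
\begin{proof}
(a) If $(a,b)\in P_q$, then $F_y(a,b,q)\ne0$, so $b$ is a simple root of $F(a,\cdot,q)$. Thus each $a$ occurs with at most $\delta$ values of $b$. The same holds with $a$ and $b$ interchanged.

(b) Each such $q$ is a common zero of $F(p',\cdot)$ and $F(p,\cdot)$ at which their Jacobian is $G(p,p',q)\ne0$. Apply (B2).

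(c) Write $(\alpha,\beta):=(F_s,F_t)(p,q)$. Each such $p'$ is a common zero of
\[
F(\cdot,q)\qquad\text{and}\qquad G(p,\cdot,q)=\beta F_s(\cdot,q)-\alpha F_t(\cdot,q).
\]
The vector $(F_s,F_t)$ is nonzero wherever $J$ is, so $G(p,p',q)=0$ means that $(\alpha,\beta)=\kappa\,(F_s,F_t)(p',q)$ for some $\kappa\ne0$. The Jacobian of the two polynomials at $p'$ is therefore
\[
\big(F_x(\beta F_{ys}-\alpha F_{yt})-F_y(\beta F_{xs}-\alpha F_{xt})\big)(p',q)=\kappa J(p',q)\ne0,
\]
and (B2) applies again.
\end{proof}

\subsection{Vectors}

Fix an integer $r$ with $1\le r<\min\{|A|,|B|\}$, and let $\nu(a)\in\C^r$ be the column vector with entries $1,a,\dots,a^{r-1}$. Inner products are Hermitian, and $^*$ denotes the conjugate transpose.

\begin{lemma}\label{lem:iso}
There is an invertible $r\times r$ matrix $T$ such that the unit vectors $u_a:=T\nu(a)/\|T\nu(a)\|$ satisfy
\[
\sum_{a,a'\in A}|\langle u_a,u_{a'}\rangle|^2=\frac{|A|^2}{r}.
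\]
\end{lemma}
\begin{proof}
For positive weights $w=(w_a)_{a\in A}$ with product $1$, put $R(w):=\sum_a w_a\nu(a)\nu(a)^*$. The Cauchy-Binet formula gives
\[
\det R(w)=\sum_{S\subset A,\ |S|=r}|\Delta_S|^2\,w_S,\qquad w_S:=\prod_{a\in S}w_a,
\]
where $\Delta_S\ne0$ is the Vandermonde determinant of $S$. In particular, $R(w)$ is positive definite.

This determinant attains a minimum. Indeed, an upper bound on $\det R(w)$ bounds every $w_S$ from above, and then also away from zero, since $\prod_Sw_S=1$. As $r<|A|$, every ratio $w_a/w_{a'}$ has the form $w_S/w_{S'}$. So these ratios, and hence the weights, are confined to a compact subinterval of $(0,\infty)$.

Take a minimizing $w$, and let $R:=R(w)$ and $T:=R^{-1/2}$. Replace two weights $w_a,w_{a'}$ by $e^\tau w_a,e^{-\tau}w_{a'}$. The derivative of $\log\det R$ at $\tau=0$ must vanish, which says that
\[
w_a\,\nu(a)^*R^{-1}\nu(a)=w_{a'}\,\nu(a')^*R^{-1}\nu(a').
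\]
Thus $\lambda:=w_a\|T\nu(a)\|^2$ does not depend on $a$, and $\Id=TRT=\lambda\sum_a u_au_a^*$. Taking traces gives $\lambda=r/|A|$. Taking traces of the squares gives $r=\lambda^2\sum_{a,a'}|\langle u_a,u_{a'}\rangle|^2$.
\end{proof}

The function in the next lemma behaves like the indicator that two points share a cell of an $r\times r$ grid in the real plane.

\begin{lemma}\label{lem:kernel}
There is a function $K:P\times P\to[0,1]$ such that
\[
\sum_{p,p'\in P}K(p,p')=\frac{|P|^2}{r^2}\qquad\text{and}\qquad
\sum_{p,p'\in X}K(p,p')\ge\frac{|X|^2}{2\delta r}
\]
for every $X\subset P$ on which some nonzero $f\in\C[x,y]$ of degree at most $\delta$ vanishes.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:iso} to $A$ and to $B$, obtaining unit vectors $u_a$ and $\tilde u_b$. For $p=(a,b)$ let $v_p:=u_a\otimes\tilde u_b$, and define $K(p,p'):=|\langle v_p,v_{p'}\rangle|^2$. The $v_p$ are unit vectors, so $0\le K\le1$, and the sum of $K$ over $P\times P$ factors as $(|A|^2/r)(|B|^2/r)$.

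Let $k$ be the dimension of the span of $\{v_p\mid p\in X\}$. Up to nonzero scalars and one invertible linear map, these vectors are $\nu(a)\otimes\nu(b)=(a^ib^j)_{0\le i,j<r}$. Hence $r^2-k$ is the dimension of the space of polynomials that have degree less than $r$ in each variable and vanish on $X$. If $r>\delta$, this space contains $fh$ for every $h$ of degree less than $r-\delta$ in each variable, so
\[
k\le r^2-(r-\delta)^2\le2\delta r.
\]
If $r\le\delta$, then $k\le r^2\le 2\delta r$ as well.

The Gram matrix $(\langle v_p,v_{p'}\rangle)_{p,p'\in X}$ is Hermitian, with rank $k$ and trace $|X|$. Applying the Cauchy-Schwarz inequality to its nonzero eigenvalues $\mu_1,\dots,\mu_k$, we get
\[
|X|^2=\Big(\sum_i\mu_i\Big)^2\le k\sum_i\mu_i^2=k\sum_{p,p'\in X}K(p,p').\qedhere
\]
\end{proof}

\subsection{Incidences}

To prove \eqref{eq:goal}, suppose that $N>4\delta^3|Q|$, and choose
\[
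r:=\left\lfloor\frac{N}{4\delta^3|Q|}\right\rfloor\ge\frac{N}{8\delta^3|Q|}.
\]
By Lemma~\ref{lem:curves}(a) we have $1\le r<\min\{|A|,|B|\}$. Take $K$ from Lemma~\ref{lem:kernel}, and consider
\[
E:=\sum_{q\in Q}\ \sum_{p,p'\in P_q}K(p,p').
\]
If $P_q$ is nonempty, then $F(\cdot,q)$ vanishes on it and is not the zero polynomial, because $F_x\neq0$ there. So Lemma~\ref{lem:kernel}, Cauchy-Schwarz, and the choice of $r$ give
\[
E\ge\sum_{q\in Q}\frac{|P_q|^2}{2\delta r}\ge\frac{N^2}{2\delta r|Q|}\ge2\delta^2N.
\]
For an upper bound, split the terms of $E$ according to whether $G(p,p',q)$ vanishes. By Lemma~\ref{lem:curves}(c), at most $\delta^2N$ terms have $G=0$, and each is at most $1$. By Lemma~\ref{lem:curves}(b), each pair $(p,p')$ occurs in at most $\delta^2$ of the other terms. Therefore
\[
E\le\delta^2N+\delta^2\frac{|P|^2}{r^2}.
\]
Comparing the two bounds yields
\[
N\le\frac{|P|^2}{r^2}\le\frac{64\,\delta^6|P|^2|Q|^2}{N^2},
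\]
that is, $N\le4\delta^2|P|^{2/3}|Q|^{2/3}$. This establishes \eqref{eq:goal}, and with it Theorem~\ref{thm:main}, given Proposition~\ref{prop:key}. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Let $Z_0:=Z(F)\cap Z(F_xF_yF_sF_t)$. Since $F$ divides none of its first partial derivatives, (B1) shows that $Z_0$ is two-dimensional or empty. (If it is empty, any surface in $Z(F)$ can serve in the statement of $(ii)$.)

Fix a point of $Z(F)\setminus Z_0$ and translate it to the origin. By the implicit function theorem, there is a polydisc about the origin in which $F_x,F_y,F_s,F_t$ have no zeros and $Z(F)$ is the graph of an analytic function $y=g(x,s,t)$. On this graph $(g_x,g_s,g_t)=-(F_x,F_s,F_t)/F_y$. Hence $g_x,g_s,g_t$ have no zeros, and
\[
\frac{\partial}{\partial x}\Big(\frac{g_s}{g_t}\Big)
=\Big(\frac{\partial}{\partial x}-\frac{F_x}{F_y}\frac{\partial}{\partial y}\Big)\Big(\frac{F_s}{F_t}\Big)
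=-\frac{J}{F_yF_t^2}=0.
\]
The hypothesis allows us to permute $x,s,t$ in this computation. So the ratio of any two of $g_x,g_s,g_t$ is independent of the remaining variable.

We can thus write $g_x/g_t=\xi(x,t)$ and $g_s/g_t=\eta(s,t)$. Since $\xi/\eta=g_x/g_s$ is independent of $t$, we have
\[
\frac{\xi(x,0)}{\xi(x,t)}=\frac{\eta(s,0)}{\eta(s,t)}.
\]
The left side does not involve $s$ and the right side does not involve $x$, so both equal a nowhere vanishing analytic function $\rho(t)$. It follows that
\begin{equation}\label{eq:dg}
dg=\frac{g_t}{\rho(t)}\big(\xi(x,0)\,dx+\eta(s,0)\,ds+\rho(t)\,dt\big).
\end{equation}

Let $\varphi_1,\varphi_3,\varphi_4$ be the primitives of $\xi(\cdot,0),\eta(\cdot,0),\rho$ that vanish at $0$, and put $z:=\varphi_1(x)+\varphi_3(s)+\varphi_4(t)$. As $\varphi_1'(0)\ne0$, the functions $z,s,t$ are coordinates near the origin. By \eqref{eq:dg}, $dg$ is a nowhere vanishing multiple of $dz$. Consequently $g=h(z)$ near the origin, where $h$ is analytic, $h(0)=0$, and $h'(0)\ne0$.

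Let $h^{-1}$ be the local inverse of $h$ on a small disc $D_2$ about $0$, and set $\varphi_2:=-h^{-1}$. Choose discs $D_1,D_3,D_4$ about $0$ so small that $\varphi_1,\varphi_3,\varphi_4$ are injective on them, with analytic inverses, and that $g=h(z)$ and $z\in h^{-1}(D_2)$ throughout $D_1\times D_3\times D_4$. On $D_1\times D_2\times D_3\times D_4$ we then have
\[
F(x,y,s,t)=0\iff y=h(z)\iff\varphi_1(x)+\varphi_2(y)+\varphi_3(s)+\varphi_4(t)=0,
\]
which is property $(ii)$. \qed

\end{document}
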